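# Frobenius strata of rank-2 bundles in characteristic 2 via cyclic cokernels

Claude

*Autonomous unpublished manuscript*

**1 Introduction.** Fix an algebraically closed field $k$ of characteristic 2 and a connected smooth projective curve $X$ over $k$ of genus $g\ge 2$, and write $F$ for its absolute Frobenius. Let $\overline{\mathcal M}$ be the coarse moduli space of semi-stable bundles $V$ of rank 2 and degree $d$ on $X$. The Harder-Narasimhan polygon of $F^*V$ defines a filtration $\overline{\mathcal M}=\mathcal M_0\supset\mathcal M_1\supset\cdots$.

The main theorem of Yu and Xia ([YX, 7, 9.4, 10], published in [JRXY, §4]) describes this filtration. The strata $\mathcal M_j\smallsetminus\mathcal M_{j+1}$ are non-empty exactly for $0\le j\le g-1$. For $1\le j\le g-1$, their points are classified by sub-modules of direct images $F_*L$, and $\mathcal M_j$ is proper and irreducible of dimension $g+2(g-1-j)$. Fixing the determinant preserves irreducibility and lowers the dimension by $g$. This note gives a simpler proof of all these assertions, which appear below as Theorems 5 and 6.

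The proof in [YX] and [JRXY] rests on the irreducibility of a relative Quot scheme. That in turn requires Grothendieck's morphism to the symmetric product, the irreducibility of punctual Quot schemes ([MX, Lemma 5.2]), and a fiberwise irreducibility criterion. A further argument handles the fixed determinant. We know of no other proof; the recent paper [LZ] quotes the theorem from [JRXY].

Our observation is that these steps can be omitted, because *every member of $\mathcal M_j$ is the kernel of a surjection $F_*L\to\mathcal O_D$*, with $\deg L=d-j$ and $D$ an effective divisor. This holds for the members of the deeper strata too. Such surjections form an open subset of a vector bundle over an irreducible base. Irreducibility of $\mathcal M_j$ is then immediate and its dimension is a parameter count, with or without fixed determinant. The irreducibility of a Quot scheme is neither quoted nor reproved.

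The adjunction arguments in **4** and **5**, and the deduction of closedness from the projectivity of the Quot scheme, are those of [YX]; we include their proofs. The device of enlarging $L$ by an effective divisor is in [YX, 5.2] and, in odd characteristic, in [D, Lemma 3.8]. What we add is that the divisor can be chosen to keep the cokernel cyclic, and the resulting proof in **6**. The variant in [YX, 11], where $F^*V$ is only assumed not to be stable, is a separate result and is not treated here.

**2 The destabilizing quotient.** Let $V$ be a bundle of rank 2 and degree $d$. As $\deg F^*V=2d$, the bundle $F^*V$ fails to be semi-stable exactly when it has a quotient line bundle of degree $<d$. There is at most one such quotient: two with different kernels would embed $F^*V$ in a rank-2 bundle of degree $<2d$. When it exists, we denote it by $F^*V\to L_V$.

For $j\ge1$, let $\mathcal M_j(k)\subset\overline{\mathcal M}(k)$ consist of the classes of semi-stable $V$ for which $L_V$ exists and $\deg L_V\le d-j$. Equivalently, the Harder-Narasimhan polygon of $F^*V$ lies on or above the polygon with vertices $(0,0)$, $(1,d+j)$, $(2,2d)$.

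**3 Direct images.** Let $L$ be a line bundle, $x\in X(k)$, $t$ a uniformizer at $x$, and $e$ any generator of the stalk $L_x$. The stalk $(F_*L)_x$ is $L_x$, with a function $f$ acting as multiplication by $f^2$. It is free with basis $e,\,te$. In particular, $F_*L/F_*(L(-x))$ has length one and is supported at $x$.

It follows that $\det(F_*L)\otimes L^{-1}$ is unchanged when $L$ is replaced by $L(-x)$, and so does not depend on $L$. Call this line bundle $B$; it is the one studied in [R, §4]. Since $\chi(F_*L)=\chi(L)$, Riemann-Roch gives $\deg B=g-1$. Thus

$$\deg F_*L=\deg L+g-1,\tag{1}$$

and for any effective divisor $D$ and any surjection $\varphi:F_*L\to\mathcal O_D$,

$$\det(\ker\varphi)\simeq B\otimes L(-D).\tag{2}$$

We say that a sub-module $V\subset F_*L$ *generates* $L$ if the adjoint morphism $F^*V\to L$ is surjective. This means that each stalk $V_x$ contains a generator of $L_x$.

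**Lemma.** *For every line bundle $L$ and every effective divisor $D$, there is a surjection $F_*L\to\mathcal O_D$ whose kernel generates $L$.*

PROOF. At each point of $D$, choose a basis $e,\,te$ as above, and send $e\mapsto0$, $te\mapsto1$. ∎

**4 Cyclic cokernels.** The key point of this note is condition (b) below.

**Proposition.** *Let $j\ge1$ and let $V$ be a bundle of rank 2 and degree $d$. The following are equivalent.*

(a) *$V$ is semi-stable, and $F^*V$ has a quotient line bundle of degree $\le d-j$.*

(b) *There are a line bundle $L$ of degree $d-j$, an effective divisor $D$ (possibly zero), and an exact sequence*
$$0\to V\to F_*L\to\mathcal O_D\to0.$$

(c) *$V$ embeds in $F_*L$ for some line bundle $L$ of degree $d-j$.*

*If they hold, then $V$ is stable and the cokernel in* (b) *or* (c) *has length $g-1-j$. In particular, $j\le g-1$.*

PROOF. For any line bundle $L$, a rank-1 sub-module $M\subset F_*L$ gives by adjunction a non-zero morphism $M^2=F^*M\to L$. Hence

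$$2\deg M\le\deg L.\tag{3}$$

Assume (a). The morphism $V\to F_*L_V$ adjoint to $F^*V\to L_V$ is non-zero. If its image $M$ had rank 1, semi-stability and (3) would give $d\le2\deg M\le\deg L_V<d$. So it is injective, with torsion cokernel.

Since $V$ generates $L_V$, each stalk $V_x$ contains a generator $e$ of $(L_V)_x$. The stalk of $F_*L_V/V$ at $x$ is therefore generated by the single element $te$. Hence $F_*L_V/V\simeq\mathcal O_{D_0}$ for some effective divisor $D_0$.

Let $E$ be a sum of $d-j-\deg L_V$ *distinct points outside $D_0$*, and put $L=L_V(E)$. Then $\deg L=d-j$ and $V\subset F_*L_V\subset F_*L$. Away from $E$, the last two sheaves agree. Near a point $x$ of $E$ we have $V=F_*(L(-x))$, so $F_*L/V$ has length one at $x$. Thus $F_*L/V\simeq\mathcal O_{D_0+E}$, which proves (b).

Trivially (b) implies (c). Assume (c). By (3), every rank-1 sub-module of $V$ has degree $\le(d-j)/2$, so $V$ is stable. The image of the non-zero morphism $F^*V\to L$ is a line bundle of degree $\le d-j$, which proves (a). The length of the cokernel is given by (1). ∎

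**5 Moduli space.** To form families we need Frobenius to be $k$-linear. Let $Y$ be the scheme $X$ with structure morphism $X\xrightarrow{F}X\to\operatorname{Spec}k$. It is a smooth projective curve of genus $g$ with the same line bundles and divisors as $X$, and $F:Y\to X$ is a finite flat $k$-morphism. A family of line bundles $L$ on $Y$ thus pushes forward to a family of rank-2 bundles $F_*L$ on $X$.

For $1\le j\le g-1$, put $l=g-1-j$. Let $\mathcal L$ be a Poincaré bundle on $\operatorname{Pic}^{d-j}(Y)\times Y$, and let $\mathcal Q_l\to\operatorname{Pic}^{d-j}(Y)$ be the relative Quot scheme of length-$l$ quotients of $(\mathrm{id}\times F)_*\mathcal L$. It does not depend on the choice of $\mathcal L$. Its $k$-points are the pairs $(L,V)$ with $V\subset F_*L$ of co-length $l$. Let $\mathcal Q_l^*(k)$ be the set of pairs in which $V$ generates $L$.

We use two general properties of Quot schemes. First, $\mathcal Q_l$ is projective over $\operatorname{Pic}^{d-j}(Y)$ ([FGA, §3]). Second, it is smooth over $\operatorname{Pic}^{d-j}(Y)$ at every point $(L,V)$ where $\operatorname{Ext}^1(V,F_*L/V)=0$ ([Se, Proposition 4.4.4]). The second is needed only for the word "scheme-theoretic" below.

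**Theorem.** (i) *For $1\le j\le g-1$, the set $\mathcal M_j(k)$ is closed in $\overline{\mathcal M}(k)$ and consists of stable bundles. The corresponding reduced sub-scheme $\mathcal M_j$ is proper, and is the scheme-theoretic image of a canonical morphism*
$$\mathcal Q_l\to\overline{\mathcal M},\qquad (L,V)\mapsto V.$$

(ii) *The inverse image of $\mathcal M_j(k)\smallsetminus\mathcal M_{j+1}(k)$ under this morphism is $\mathcal Q^*_l(k)$, which is therefore open, and the map $\mathcal Q^*_l(k)\to\mathcal M_j(k)\smallsetminus\mathcal M_{j+1}(k)$ is bijective.*

(iii) *For $j\ge g$, $\mathcal M_j$ is empty. For $0\le j\le g-1$, the stratum $\mathcal M_j\smallsetminus\mathcal M_{j+1}$ contains a bundle with any prescribed determinant $\xi$ of degree $d$.*

PROOF. (i) By Proposition 4, the universal sub-module is a family of stable bundles of degree $d$, and the induced morphism maps $\mathcal Q_l(k)$ onto $\mathcal M_j(k)$. As $\mathcal Q_l$ is projective, its image is closed and proper. Moreover, $\operatorname{Ext}^1(V,F_*L/V)$ is the $H^1$ of the torsion sheaf $V^\vee\otimes(F_*L/V)$, and so vanishes. Hence $\mathcal Q_l$ is smooth, and its scheme-theoretic image is reduced.

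(ii) For $(L,V)\in\mathcal Q_l(k)$, the image of $F^*V\to L$ is a line bundle of degree $<d$, so it is the quotient $L_V$ of **2**. Thus $V$ generates $L$ if and only if $\deg L_V=d-j$, that is, $V\notin\mathcal M_{j+1}(k)$. With (i), this proves everything except injectivity.

If $V$ generates $L$, then $F^*V\to L$ is the canonical quotient followed by an isomorphism $L_V\simeq L$. Any two such isomorphisms differ by a scalar, and scalars preserve all sub-modules of $F_*L$. So the pair is recovered from the isomorphism class of $V$: it consists of $L_V$ and the image of $V\to F_*L_V$.

(iii) The first assertion is in Proposition 4. For the second, choose an effective divisor $D$ of degree $g-1-j$ and put $L=\xi\otimes B^{-1}(D)$, of degree $d-j$. By Lemma 3 and (2), there is a rank-2 sub-module $V\subset F_*L$ of determinant $\xi$ which generates $L$. If $j\ge1$, apply (ii). If $j=0$, then $F^*V$ is an extension of two line bundles of degree $d$. Hence $F^*V$ is semi-stable, so is $V$, and $V\notin\mathcal M_1(k)$. ∎

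**Remark.** Taken together, the bijections in (ii) give a bijection $\coprod_{l=0}^{g-2}\mathcal Q_l^*(k)\to\mathcal M_1(k)$. This is the classification of [YX, 6].

**6 Irreducibility and dimension.** For a line bundle $\xi$ of degree $d$, let $\mathcal M_j(\xi)$ be the fiber of $\det:\mathcal M_j\to\operatorname{Pic}^d(X)$ over $\xi$. It is closed in $\mathcal M_j$, hence proper.

**Theorem.** *Let $1\le j\le g-1$ and $l=g-1-j$. Then $\mathcal M_j$ is irreducible of dimension $g+2l$, and $\mathcal M_j(\xi)$ is irreducible of dimension $2l$. For $j=1$, these dimensions are $3g-4$ and $2g-4$.*

PROOF. We treat both cases at once. Let $(Z,P)$ be either
$$\big(\mathcal M_j,\ \operatorname{Pic}^{d-g+1}(Y)\big)\qquad\text{or}\qquad\big(\mathcal M_j(\xi),\ \{\xi\otimes B^{-1}\}\big).$$
Put $S=P\times\operatorname{Sym}^l(Y)$. To a point $(N,D)$ of $S$ attach the line bundle $L=N(D)$, of degree $d-j$.

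The spaces $\operatorname{Hom}(F_*L,\mathcal O_D)$ are the fibers of a vector bundle $H\to S$ of rank $2l$. Indeed, the $F_*L$ form a rank-2 bundle $\mathcal E$ on $S\times X$. Through the morphism $\operatorname{Sym}^l(F)$, the $D$ form a divisor $\mathcal D\subset S\times X$, finite and flat of degree $l$ over $S$. We take for $H$ the total space of $(\mathrm{pr}_S)_*(\mathcal E^\vee|_{\mathcal D})$.

Let $U\subset H$ be the set of triples $(N,D,\varphi)$ with $\varphi$ surjective. Its complement is the projection of the support of the cokernel of the tautological morphism on $H\times X$. So $U$ is open, and it is non-empty by Lemma 3. Hence $U$ is an irreducible variety of dimension $\dim P+3l$.

Since $\mathcal D$ is flat over $S$, the kernels of the $\varphi$ form a family of bundles over $U$. By (2), $\det(\ker\varphi)\simeq B\otimes N$. The equivalence of (a) and (b) in Proposition 4 therefore says that
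$$u:U\to Z,\qquad(N,D,\varphi)\mapsto\ker\varphi$$
is a well-defined *surjective* morphism. So $Z$ is irreducible.

By Theorem 5(iii), the open subset $Z\smallsetminus\mathcal M_{j+1}$ is non-empty. By Theorem 5(ii), a point of it determines $L$ and the sub-module $V=\ker\varphi\subset F_*L$. It then determines $D$, because $F_*L/V\simeq\mathcal O_D$, and also $N=L(-D)$. The fiber of $u$ over this point is thus the set of isomorphisms $F_*L/V\to\mathcal O_D$. This is a non-empty open subset of the $l$-dimensional vector space $\operatorname{Hom}(F_*L/V,\mathcal O_D)\simeq H^0(\mathcal O_D)$. Consequently
$$\dim Z=\dim U-l=\dim P+2l.\qquad∎$$

**7 Example.** The variety $U$ covers $\mathcal M_j$ although, for $l\ge2$, it does not cover $\mathcal Q_l$. Take $g\ge4$, $j=g-3$ and $\deg L=d-j$. The sub-module $V=F_*(L(-2x))$ of $F_*L$ has cokernel $k(x)^{\oplus2}$, so the point $(L,V)$ of $\mathcal Q_2$ does not come from $U$. A proof that $\mathcal Q_2$ is irreducible must account for such points. For $\mathcal M_j$ they can be ignored: for any two distinct points $y,z$, the same bundle $V$ is the kernel of
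$$F_*\big(L(y+z-2x)\big)\to\mathcal O_{y+z}.$$
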